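# The Hidden Symmetry of the Fractional Level sl(n) Fusion Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $3\le n<\infty$ the fractional level $\widehat{sl}(n)$ fusion rules are not the Grothendieck ring of any abelian monoidal category. In particular the algebra sought by Furlan, Ganchev and Petkova as a generalisation of $osp(1|2)$ does not exist. The obstruction disappears at $n=\infty$. We realise the limiting rules, over every field, by a semisimple spherical tensor category with simple objects labelled by partitions. It has no braiding and no fibre functor.

## 1. Introduction

This work decides for which $n$ the fusion rules of the $\widehat{sl}(n)_k$ representations with nonintegral highest weights come from a tensor category. The answer is $n=2$ and $n=\infty$.

For $n=2$ the rules were found in [1], and Feigin and Malikov recognised in them the representation ring of $osp(1|2)$ [2]. For $n=3$ Furlan, Ganchev and Petkova [3,4] constructed a commutative ring of characters $\chi_y$, labelled by a dominant chamber $W^+$ of the affine Weyl group. Its basic products agree with the decoupling of singular vectors [3,5]. These characters have weight diagrams, a Weyl formula and dimensions $1,5,7,19,23,\dots$. The guiding hypothesis of [3,4] was that they belong to the irreducible modules of a hidden algebra. The ring for $n=4$ was constructed in [6].

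We prove first that no such algebra exists (Proposition 3.1). The argument needs neither semisimplicity nor duals, and it works over any field. It also covers the finite $sl(3)$ rings at $k+3=3/p$, $p\ge4$.

The obstruction occurs in the $(n+1)$-st tensor power of the basic object, so it leaves open the limit $n\to\infty$. There the labels become partitions, and the basic fusion reads
$$\chi_\square\,\chi_\lambda=\sum\chi_{\lambda+\square}+2\,r(\lambda)\,\chi_\lambda+\sum\chi_{\lambda-\square},\tag{1.1}$$
where $r(\lambda)$ counts the removable boxes. Our main result, Proposition 7.1, is that the limiting rules are those of a semisimple rigid tensor category $\mathcal C$. It is given by integral formulae and exists over every field. Its simple objects have dimensions $(-1)^{|\lambda|}$.

To our knowledge $\mathcal C$ is new. Its top degree morphisms are governed by Knuth relations, as for crystals, but categories of crystals are not rigid [7]. The Delannoy category [8] is also semisimple in every characteristic with dimensions $\pm1$, but it is symmetric. Unitary planar algebras with comparably small generators were classified in [9].

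The construction borrows three ideas. Cutting a tensor category out of a path algebra by a flatness condition goes back to Ocneanu [10]. Our path functors are localised Soergel bimodules, and the identities of Lemma 4.1 are versions of those in [11]. The link between Knuth relations and commuting Pieri operators is due to Fomin and Greene [12]. The new ingredients are the particular flatness condition of section 5 and the proof, in section 6, that suitably corrected Knuth relations satisfy it.

Our statements concern the fusion rings. For $n\ge5$ we take as definition the Pieri rule (2.1), which reproduces the published rules for $n\le4$; we do not compute conformal blocks. The fusion of weight modules in logarithmic theories, as in [13], is a different product and is not considered.

## 2. Preliminaries

Let $W$ be the affine Weyl group of $sl(n)$, with generators $w_i$, $i\in\mathbb Z/n$. Let $\overline W$ be generated by the $w_i$ with $i\ne0$, and let $W^+$ be the set of shortest elements of the cosets $y\overline W$. Extend the symbols $\chi_y$, $y\in W^+$, by $\chi_{y\bar w}=\det(\bar w)\chi_y$. Then $\mathbb Z[W]$ acts on their span by $z\cdot\chi_y=\chi_{zy}$.

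For $1\le r<n$ put
$$e_r=\sum_{S\subset\mathbb Z/n,\ |S|=r}\ \prod_{i\in S}(1+w_i),\qquad f_r=e_r-f_{r-1},\quad f_0=1,$$
where the factor $i-1$ stands to the left of the factor $i$ whenever both occur. The *Pieri rule* is
$$\chi_{w_{1-r}\cdots w_{-1}w_0}\ \chi_y=f_r\cdot\chi_y .\tag{2.1}$$
For $n=2$ it is the $osp(1|2)$ rule. For $n=3$,
$$f_1=2+w_0+w_1+w_2,\qquad f_2=1+w_0+w_1+w_2+w_2w_0+w_0w_1+w_1w_2,$$
and (2.1) is contained in [4, Corollary 4.3]. For $n=4$, $f_1,f_2,f_3$ are the characters $\chi_{w_0},\chi_{w_{30}},\chi_{w_{230}}$ of [6].

We call $i\mapsto-i$ the *mirror*. For $n\ge3$ one has $f_1^2=1+2f_1+f_2+f_2'$, where $f'_2$ is the mirror of $f_2$. Hence (2.1) for $r=1,2$ implies its own mirror image.

The set $W^+$ is in bijection with the $n$-cores [14]. The generator $w_i$ adds all addable boxes of content $i$ mod $n$, raising the length by one, or removes all removable ones, lowering it. If there are no such boxes, then $(1+w_i)\cdot\chi_y=0$.

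For a partition $\nu$ and $j\in\mathbb Z$, let $\alpha_j(\nu)$ be $1$ if $\nu$ has an addable box of content $j$, $-1$ if it has a removable one, and $0$ otherwise. In the first two cases let $s_j\nu$ be the result of adding or removing that box, and put $U_j\nu=\nu+s_j\nu$. Otherwise put $U_j\nu=0$. For fixed $r,\nu$ and all large $n$, $e_r$ acts on $\nu$ as
$$e_r(U)=\sum_{i_1<\dots<i_r}U_{i_1}\cdots U_{i_r}.$$
The limit of (2.1) is therefore
$$(\chi_{(1^r)}+\chi_{(1^{r-1})})\,\chi_\nu=e_r(U)\,\chi_\nu .\tag{2.2}$$
For $r=1$ this is (1.1). The top degree part of (2.2) is the Pieri rule for Schur functions, so (2.2) determines all products.

## 3. The obstruction at finite rank

**Proposition 3.1.** *Let $3\le n<\infty$. There is no abelian monoidal category, with objects of finite length and biexact tensor product, whose Grothendieck ring is commutative and has classes of simple objects $\chi_y$, $y\in W^+$, satisfying (2.1) for $r=1,2$.*

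*Proof:* Suppose there is one, and let $X$ have class $\chi_{w_0}$. We omit the signs $\otimes$. The composition factors of $X^j$ have labels of length at most $j$. Call those of length $j$ *top*. A top factor $y$ occurs once for each reduced word of $y$. For subobjects of $X^j$ write $M\preceq M'$ if $(M+M')/M'$ has no top factor. This relation is transitive, and it is preserved by tensoring with $X$ on either side.

Choose $Y\subset X^2$ containing exactly one of the two top factors. Using the mirror, we may assume that it is $w_1w_0$. Put
$$S_j=\bigcap_a X^aYX^{j-2-a}\subset X^j,$$
so that $S_{j+1}=S_jX\cap XS_j$. Put $y_j=w_{j-1}\cdots w_1w_0$.

Suppose that $2\le j\le n-1$ and that $y_j$ is the only top factor of $S_j$. This holds for $j=2$. The core of $y_j$ is a row of $j$ boxes. Hence $S_jX$ and $XS_j$ each have two top factors, $y_{j+1}$ and $w_{-1}y_j$, if $j<n-1$. If $j=n-1$ they have the single top factor $y_{j+1}$. Since $y_{j+1}$ has a unique reduced word, it occurs once in $X^{j+1}$, and so it occurs in $S_{j+1}$.

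We claim that $S_{j+1}$ has fewer top factors than $S_jX$. Otherwise $S_jX\preceq S_{j+1}\subset XS_j$, and
$$S_jX^2\preceq XS_jX\preceq XS_{j+1}\subset X^jY .$$
Then $S_j\otimes(X^2/Y)$ has no top factor. But by (2.1) with $r=2$ it contains $w_{-2}w_{-1}y_j$. This element has length $j+2$, since $w_{-1}$ and $w_{-2}$ each add a box to the first column.

For $j<n-1$ the claim carries the induction from $j$ to $j+1$. For $j=n-1$ it is a contradiction. $\square$

**Corollary 3.2.** *The rings of [4] and [6] are not the Grothendieck rings of any tensor-closed abelian category of finite dimensional modules over a Lie superalgebra, bialgebra or quasi-bialgebra. The $sl(3)$ ring at $k+3=3/p$, $p\ge2$, $3\nmid p$, comes from a category as in Proposition 3.1 only for $p=2$.*

*Proof:* Restrict to the simple objects labelled by $W^+$. This gives the first statement.

For $n=3$ the proof above involves only labels of length at most $4$. An element of $W^+$ outside the level $3/p$ alcove is separated from the identity by at least $p$ walls orthogonal to the highest root and by at least one other wall. So for $p\ge4$ none of the products used is truncated. For $p=2$ the ring is the triality zero part of the integrable fusion ring at level $3$, as noted in [4]. $\square$

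*Remark.* Only top degree terms were used. These are the Pieri rules of the $(n-1)$-Schur functions [14]. So for $n\ge3$ these functions cannot be the classes of the simple objects of such a category either.

## 4. Paths on the Young lattice

Fix a field $\Bbbk$. Let $\mathcal M$ be the category of finite dimensional spaces graded by partitions. We write $\nu$ also for the one dimensional space in degree $\nu$. A linear endofunctor $F$ of $\mathcal M$ has a matrix $[F]$ with entries $\dim F(\nu)_\kappa$. The tensor product of endofunctors is composition.

Integers $j$ will be called *colours*. Two colours are *distant* if they differ by at least $2$. Addable and removable boxes alternate along the boundary of a diagram, the first and last being addable. Thus $\sum_j\alpha_j=1$. The move $s_j$ reverses the sign of $\alpha_j$, adds $\alpha_j$ to $\alpha_{j\pm1}$, and fixes the other $\alpha_i$. Moreover:

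(∗) For $l=j\pm1$, exactly one of $\nu,s_j\nu$ has $\alpha_l\ne0$, and there $\alpha_l=-\alpha_j$.

Define $B_j$, with $[B_j]=U_j$, by
$$(B_jM)_\nu=\bigoplus_{\rho\in\{\nu,s_j\nu\}}e^j_{\nu\rho}\otimes M_\rho\quad\text{if }\alpha_j(\nu)\ne0,$$
and $(B_jM)_\nu=0$ otherwise. The functor $A=\bigoplus_jB_j$ is a Frobenius algebra. Its product $m$ is that of matrix units, with different colours multiplying to zero, and
$$\eta_j=\sum_\nu e^j_{\nu\nu},\qquad \varepsilon_j(e^j_{\nu\rho})=\delta_{\nu\rho}\,\alpha_j(\nu),\qquad \Delta e^j_{\nu\kappa}=\sum_\rho\alpha_j(\rho)\,e^j_{\nu\rho}\otimes e^j_{\rho\kappa}.$$
The unit is $\eta=\sum\eta_j$ and the counit is $\varepsilon=\sum\varepsilon_j$. We have $m\Delta=0$, $\varepsilon_j\eta_j=\alpha_j$ and $\varepsilon\eta=1$.

For distant $i,j$ we identify $B_iB_j$ with $B_jB_i$ by interchanging the two moves. This is compatible with all the structure maps. A function $f$ of partitions acts on $e^j_{\nu\rho}$ in two ways, by $f^L=f(\nu)$ and by $f^R=f(\rho)$. Put
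$$g_j=\eta_j\varepsilon_j-\alpha_j^L:B_j\to B_j,\qquad z_{ji}=(1\otimes\eta_i\otimes1)\Delta:B_j\to B_jB_iB_j .$$

An $A$-module in $\mathcal M$ is a direct sum of modules of a single colour $k$, that is, of $B_k$-modules. An example is the free module $B_kM$. A module $N$ of colour $k$ has the coaction
$$\beta:N\to B_kN,\qquad\beta x=\sum_\rho\alpha_k(\rho)\,e^k_{\nu\rho}\otimes e^k_{\rho\nu}x\quad(x\in N_\nu).$$
It satisfies $\varepsilon\beta=1$, $(1\otimes\beta)\beta=\Delta\beta$ and $B_kN=\beta N\oplus\eta_kN$. On a free module $\beta=\Delta$.

**Lemma 4.1.** *For $l=j\pm1$,*
$$1\otimes\eta_j-\eta_j\otimes1=\Delta g_j,\qquad\alpha_l^R=\alpha_l^L-g_j\qquad\text{on }B_j,\tag{4.1}$$
$$(1\otimes\alpha_l\otimes1)\Delta=\Delta\,(\alpha_j+\alpha_l)^L-\eta_j\otimes1\qquad\text{on }B_j,\tag{4.2}$$
$$\eta_j\otimes1\otimes1=-z_{jl}(\varepsilon_l\otimes1)\ \text{ on }B_lB_j,\qquad1\otimes1\otimes\eta_j=-z_{jl}(1\otimes\varepsilon_l)\ \text{ on }B_jB_l .\tag{4.3}$$
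*For a module $N$ of colour $j$, the map $u_l=(1\otimes\eta_l)\beta$ is an isomorphism of $N$ with the free module $B_j(B_lN)$, and*
$$\varepsilon_ju_l=\eta_l,\qquad\eta_j=-u_l\varepsilon_l\ \text{ on }B_lN,\qquad(1\otimes\alpha_l)\beta=\beta(\alpha_j+\alpha_l)-\eta_j .\tag{4.4}$$

*Proof:* The map $g_j$ kills $e^j_{\nu\nu}$ and multiplies $e^j_{\nu\rho}$, $\rho\ne\nu$, by $\alpha_j(\rho)$. This gives (4.1). Formula (4.2) and the last formula of (4.4) follow from $\alpha_l(s_j\nu)=\alpha_l(\nu)+\alpha_j(\nu)$.

Let $\nu^\circ$ be the member of $\{\nu,s_j\nu\}$ singled out by (∗). Applying (∗) also with $j,l$ interchanged gives
$$(B_jB_lN)_\nu=e^j_{\nu\nu^\circ}\otimes e^l_{\nu^\circ\nu^\circ}\otimes N_{\nu^\circ}.$$
So $u_l$ is invertible. The remaining formulae follow from $\alpha_j(\nu^\circ)\alpha_l(\nu^\circ)=-1$. $\square$

## 5. Flat maps

Let $N$ be a module of colour $k$. We give the space $AN$ a module structure which is not the free one. Consider the following maps into $AN$, called *steps*:

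- $D_j$, the inclusion of $B_jN$, for $j$ distant from $k$. Here $B_jN$ has colour $k$, through $B_kB_j=B_jB_k$.
- $\beta$ and $\theta=\eta_{k-1}+\eta_k+\eta_{k+1}$, both with source $N$.
- $\iota_l=1-\beta\varepsilon_l$, for $l=k\pm1$, with source the free module $B_lN$ of colour $l$.

Their direct sum is an isomorphism, by triangularity. We declare all steps to be module maps.

This is functorial in $N$, so $A$ and all its powers lift to endofunctors of the category of modules. A natural transformation between lifted functors is *flat* if it is a module map on every module. A subfunctor $F\subset A^d$ is *flat* if $FN$ is always a submodule. Flatness is preserved by composition, tensor products, kernels, images, sums and intersections.

**Definition.** $\mathcal C$ is the category of flat subquotients of finite sums of powers of $A$, with flat maps as morphisms.

This is an abelian monoidal category.

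We need two notations. First, $[s_2,s_1]=A(s_1)\circ s_2$, where $s_1$ is a step for $N$ and $s_2$ is a step for the source of $s_1$. The map $[s_3,s_2,s_1]$ is defined similarly. These are module maps, and their images span $A^2N$ and $A^3N$.

Second, a word denotes a map into $A^dN$. It applies $\beta$ to $N$ if the letter $\beta$ occurs, commutes distant colours into the order shown, and then inserts each dotted letter $\dot j$ by $\eta_j$. Plain letters are carried over from the source. For example, $(l,\beta)=B_l(\beta)$ is defined on $B_lN$, while $(\beta,\dot l)=u_l$ and $(\dot l,\beta)=\eta_l\beta$ are defined on $N$.

The identities of section 4 are invariant under translation and reflection of the colours. We therefore write $0$ for the colour of $N$, and we abbreviate $-1,-2$ to $\bar1,\bar2$. For $l=\pm1$ and $l'=l\pm1$ the definitions give
$$[\beta,\iota_l]=\Delta-(l,\beta),\qquad[\iota_l,\beta]=(l,\beta)-\Delta\beta\varepsilon_l,\tag{5.1}$$
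$$[\iota_{l'},\iota_l]=(l',l)-(l',\beta)(1\otimes\varepsilon_l)+(l,\beta)\varepsilon_{l'}-\Delta\varepsilon_{l'}.\tag{5.2}$$
Taking $l'=0$ and using (4.2) and (4.4), we obtain
$$V_l:=[\iota_0,\iota_l]\,u_l=(\beta,\dot l)+(\dot0,\beta)+(\dot l,\beta)-\Delta\eta_l-\Delta\beta(\alpha_0+\alpha_l).\tag{5.3}$$
Also, by (4.1),
$$(\beta,\dot0)-(\dot0,\beta)=\Delta(\eta_0-\beta\alpha_0).\tag{5.4}$$
The function $\omega=\alpha_{-1}+\alpha_0+\alpha_1$ is $s_0$-invariant, so it is a module endomorphism of $N$.

**Lemma 5.1.** *The maps $\eta,\varepsilon,\Delta,m$ are flat.*

*Proof:* We have $\eta=\theta+\sum_{|j|\ge2}D_j\eta_j$. The composites of $\varepsilon$ with $D_j,\beta,\theta,\iota_l$ are $\varepsilon_j,1,\omega,0$. From (5.1)–(5.4),
$$\begin{gathered}\Delta D_j=[D_j,D_j]\Delta,\qquad\Delta\beta=[\beta,\beta],\qquad\Delta\iota_l=[\beta,\iota_l]+[\iota_l,\beta],\\ \Delta\theta=[\beta,\theta]+[\theta,\beta]-V_1-V_{\bar1}-[\beta,\beta]\omega .\end{gathered}\tag{5.5}$$
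To test $m$ we may replace the step $\theta$ by the unit $\eta$, for which the claim is clear. Of the other two-step maps, $m$ sends $[D_j,D_j]$ to $D_jm$ and $V_l$ to $\beta$, and it kills the rest. $\square$

In particular $A$ is self-dual in $\mathcal C$, with cup $\Delta\eta$ and cap $\varepsilon m$.

**Lemma 5.2.** *The exact functor $\mathcal C\to\mathcal M$, $F\mapsto F(\emptyset)$, is faithful.*

*Proof:* Write $\mathsf A$ for the free module functor. It is both left and right adjoint to the forgetful functor, through $\eta$ and $\varepsilon$. So for $F\in\mathcal C$ there are unique module maps
$$c_F:F\mathsf A\to\mathsf AF,\qquad c'_F:\mathsf AF\to F\mathsf A$$
with $(\varepsilon F)c_F=F\varepsilon$ and $c'_F(\eta F)=F\eta$. By uniqueness they are natural for flat maps and compatible with tensor products.

The cup is flat. Hence the zigzag identity shows that
$$(A\mathsf A\,\mathrm{cap})(A\,c_A\,A)(\mathrm{cup}\,\mathsf AA)$$
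is a right inverse of $c_A$. Similarly $(\mathrm{cap}\,\mathsf AA)(A\,c'_A\,A)(A\mathsf A\,\mathrm{cup})$ is a right inverse of $c'_A$. By dimension both maps are bijective, and so they are bijective for every power of $A$.

For a flat subfunctor $F$ of a sum of powers, $c_F$ and $c'_F$ are therefore injective. Thus $[F][A]=[A][F]$, and by subtraction this holds for all $F\in\mathcal C$. Every partition occurs in some $A^d(\emptyset)$, so $F(\emptyset)=0$ implies $F=0$. Apply this to the image of a morphism. $\square$

Put
$$S^+=\Delta A\oplus\bigoplus_{i<j}B_iB_j,\qquad S^-=\Delta A\oplus\bigoplus_{i>j}B_iB_j .$$

**Lemma 5.3.** *The subfunctors $S^\pm\subset A^2$ are flat.*

*Proof:* Each module map in the table equals $\varphi+\Delta\psi$ for some $\psi$, with $\varphi$ as shown. Rows 1–7 follow from (5.1)–(5.3). Row 8 uses also (4.1), (5.4) and $(\dot0,\bar1)=-(\beta,\dot{\bar1})\varepsilon_{\bar1}$.

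| | module map | $\varphi$ |
|---|---|---|
| 1 | $[D_i,D_j]$, $i<j$ | $(i,j)$ |
| 2 | $[s,D_j]$, $j\ge2$, $s=\beta,\theta,\iota_{\pm1}$ | the maps themselves, spanning $(B_{\bar1}\oplus B_0\oplus B_1)B_jN$ |
| 3 | $[D_i,\beta]$, $i\le-2$, and $[\iota_{\bar1},\beta]$ | $(i,\beta)$, $i\le-1$ |
| 4 | $[D_i,\iota_l]$, $i\le l-2$ | $(i,l)-(i,\beta)(1\otimes\varepsilon_l)$ |
| 5 | $[\iota_{\bar2},\iota_{\bar1}]$ | $(\bar2,\bar1)-(\bar2,\beta)(1\otimes\varepsilon_{\bar1})+(\bar1,\beta)\varepsilon_{\bar2}$ |
| 6 | $V_1-[\theta,\beta]$ | $(\beta,\dot1)-(\dot{\bar1},\beta)$ |
| 7 | $[D_i,\theta]$, $i\le-2$ | $(i,\dot0)+(i,\dot{\bar1})+(i,\dot1)$ |
| 8 | $[\iota_{\bar1},\theta]-[\theta,\iota_{\bar1}]$ | $(\bar1,\dot0)+(\bar1,\dot1)-(\dot{\bar2},\bar1)+\{(\dot{\bar2},\beta)+(\dot{\bar1},\beta)-(\beta,\dot1)\}\varepsilon_{\bar1}$ |

All the words are increasing. Row 2 and the first terms of the other rows give a direct sum decomposition of $\bigoplus_{i<j}B_iB_jN$. The remaining terms of a row lie in summands belonging to earlier rows. Hence $S^+N$ is spanned by images of module maps. The case of $S^-$ is the mirror image. $\square$

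Define $h^\pm:A\to A^2$ on $B_j$ by
$$h^+j=\sum_{i>j}(j,\dot i)-\sum_{i<j}(\dot i,j),\qquad h^-j=\sum_{i<j}(j,\dot i)-\sum_{i>j}(\dot i,j).$$
Modulo $\Delta A$, these are the components of the flat map $1\otimes\eta-\eta\otimes1$ in the decomposition $A^2/\Delta A=S^+/\Delta A\oplus S^-/\Delta A$. The flat map $1-\Delta(\varepsilon\otimes1)$ kills $\Delta A$. We obtain

**Corollary 5.4.** *The subfunctor $J_2=\Delta A+h^+A+h^-A$ and the map $v=(1-\Delta(\varepsilon\otimes1))h^+$ are flat.*

## 6. Flatness of the Knuth relations

For distant $a,b$ let $\nabla_a:B_aB_b\to B_aB_bB_a$ apply $\Delta$ to $B_a$ and put $b$ in the middle. Define $\nabla_b$ likewise. For $a<c<b$ put
$$\begin{aligned}T_{ab}&=\nabla_a-\nabla_b&&\text{on }B_aB_b,\\ L_{acb}&=(c,a,b)+(c,b,a)-\nabla(\varepsilon_c\otimes1\otimes1)&&\text{on }B_cB_aB_b,\\ R_{acb}&=(a,b,c)+(b,a,c)-\nabla(1\otimes1\otimes\varepsilon_c)&&\text{on }B_aB_bB_c .\end{aligned}$$
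Here $\nabla$ is either $\nabla_a$ or $\nabla_b$. The two versions differ by a map factoring through $T_{ab}$.

Let $J=J_2A+AJ_2$, a flat subfunctor of $A^3$. Let $I\subset A^3$ be the sum of $J$ and the images of all $T,L,R$.

**Proposition 6.1.** *The subfunctor $I$ is flat.*

*Proof:* Let $N$ have colour $0$, and write $\equiv$ for equality modulo $JN$. The definition of $h^\pm$ gives
$$\sum_{j<c}(a,c,\dot j)\equiv\sum_{j>c}(a,\dot j,c),\qquad\sum_{j<a}(a,\dot j,c)\equiv\sum_{j>a}(\dot j,a,c),\tag{6.1}$$
$$\sum_{j>a}z_{aj}\equiv0\equiv\sum_{j<a}z_{aj}.\tag{6.2}$$
The last line comes from $(h^\pm\otimes1)\Delta$.

Call a linear map into $A^3N$ *good* if its image lies in the largest submodule contained in $IN$. Sums of good maps are good, and so is a good map preceded by any linear map. A map into $IN$ which is congruent to a module map is good. We must show that all $T,L,R$ are good. Each argument below is applied also to its mirror image.

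A step for a module of colour $k$ *avoids* $a$ if $a$ is distant from $k$ and from every colour occurring in its image. Such a step commutes with $D_a$, up to interchanging the two letters.

**(i) The generic $T$.** Let $s$ avoid $a$. By (5.5), $\Delta s$ is a combination of two-step maps whose steps avoid $a$. Inserting $D_a$ between the two steps shows that $\nabla s$ is a module map, where $\nabla$ doubles the letter produced by $s$. Doubling $a$ instead gives the module map $[D_a,s,D_a]\Delta$.

So $T$ is good on the image of $s$. This covers everything except $T_{\bar11}$, the map $T_{02}(2,\dot0)$, and its mirror.

**(ii) $T_{\bar11}$ and $R_{\bar101}(\bar1,1,\beta)$.** Give $B_{\bar1}B_1N$ colour $1$. Then
$$[D_{\bar1},\iota_1,\beta]\equiv(\bar1,1,\beta),\qquad[\beta,D_{\bar1},\iota_1]=\nabla_1-(1,\bar1,\beta).$$
The difference is $R_{\bar101}(\bar1,1,\beta)$ in the version $\nabla_1$, which is therefore good. The mirror gives the version $\nabla_{\bar1}$. Subtracting shows that $T_{\bar11}$ is good.

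**(iii) The generic $L$.** Let $a$ be distant from $0$. Take a row $g=\varphi+\Delta\psi$ of the table whose first term has colours $(c,b)$ with $c>a$. Write $g$ as a combination of maps $[s_2,s_1]$. With the single exception of row 8 for $a=-2$, the steps $s_1$ avoid $a$ and all colours of $\varphi$ exceed $a$.

The corresponding combination of the maps $[s_2,D_a,s_1]+[s_2,s_1,D_a]$ is congruent to
$$L\varphi+\nabla(\varepsilon\otimes1)g,$$
where $\nabla$ doubles the letter other than $a$. Now $(\varepsilon\otimes1)g$ is a combination of the steps $s_1$, preceded by module maps. By (i) the second term is a module map, so $L\varphi$ is good.

Going down the table, all $L$ are good except possibly $L_{\bar101}$, the map $L_{012}(1,2,\dot0)$, and its mirror.

**(iv) The generic $R$.** Take a row with first term of colours $(a,c)$. Let $b>c$, and assume either that $c\ge2$, or that $|c|\le1$ and $b\ge c+2$. Then the steps $s_2$ avoid $b$, and $b$ exceeds all colours of $\varphi$.

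The combination of the maps $[D_b,s_2,s_1]+[s_2,D_b,s_1]$ is congruent to $R\varphi+\nabla(1\otimes\varepsilon)g$, where $\nabla$ doubles the letter other than $b$. Here $(1\otimes\varepsilon)g$ is a combination of the steps $s_2$, preceded by module maps. As before, $R\varphi$ is good.

Go down the table and its mirror together. The later terms of each row are then already known to be good, using (ii), except for the term $R_{012}$ in row 8 with $b=2$. That term is treated in (vi), which does not use row 8. Apart from it and its mirror, only $R_{\bar101}(\bar1,1,\dot0)$ remains.

**(v) $T_{02}(2,\dot0)$.** Regard $B_2N$ as a free module of colour $2$. By (5.2), (4.1), (4.2) and (5.4), we have two module maps
$$\begin{aligned}P=[D_0,\iota_2,\iota_1](\beta,2,\dot1)&\equiv(\beta,2,\dot1)+(\beta,2,\dot0)+z_{01}\beta\varepsilon_2-\nabla_0\{(2,\dot0)+(2,\beta)\alpha_1^R\},\\ P'=[\iota_2,\iota_1,D_2]\,z_{21}&\equiv z_{21}+(\dot1,\beta,2)+(\dot2,\beta,2)-\nabla_2\{(2,\beta)\alpha_1^R+(\dot2,\beta)\varepsilon_2\}.\end{aligned}$$
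By (6.1), the four three-letter words in $P-P'$ add up to
$$\sum_{j>2}\{(\beta,\dot j,2)+(\dot j,\beta,2)\}-\sum_{j<0}\{(\beta,2,\dot j)+(\beta,\dot j,2)\}.$$
The maps $R_{02j}$ and $L_{j02}$ are good. So, modulo good maps, this expression is
$$\sum_{j>2}z_{0j}\beta\varepsilon_2-\sum_{j<0}z_{2j}.$$
The map $T_{02}(2,\beta)$ is good too. So the terms with $\alpha_1^R$ cancel, and $\nabla_2(\dot2,\beta)$ may be replaced by $z_{02}\beta$. By (6.2), what is left of $P-P'$ is
$$z_{20}-\nabla_0(2,\dot0)=-T_{02}(2,\dot0).$$
Thus the module map $P-P'$ lands in $IN$, and $T_{02}(2,\dot0)$ is good. All $T$ are now good.

**(vi) $R_{012}$.** This time give $B_2N$ colour $0$. Row 6 and (5.3) give module maps
$$\begin{aligned}Q_1&=[D_2,V_1-[\theta,\beta]]\equiv(2,\beta,\dot1)-(2,\dot{\bar1},\beta),\\ Q_2&=[\beta,D_2,\theta]=(\beta,2,\dot{\bar1})+(\beta,2,\dot0)+(\beta,2,\dot1),\\ Q_3&=[\iota_0,D_2,\iota_{\bar1}]\,u_{\bar1}=(\beta,2,\dot{\bar1})+(\dot0,2,\beta)+(\dot{\bar1},2,\beta)-\nabla_{\bar1}(2,\dot{\bar1})-\nabla_0(2,\beta)(\alpha_0+\alpha_{-1})^R.\end{aligned}$$
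By (5.4) and the last formula of (4.4),
$$Q_1+Q_2-Q_3-[\beta,D_2,\beta]\,\omega^R\equiv R_{012}(2,\beta,\dot1)-R_{\bar102}(\dot{\bar1},2,\beta),$$
in the versions $\nabla_0$ and $\nabla_{\bar1}$ respectively. The last term is good, and $(2,\beta,\dot1)=B_2(u_1)$ is invertible. Hence $R_{012}$ is good.

**(vii) $L_{\bar101}$.** On the free module $B_0B_{\bar1}B_1N$ we have, by (5.1) and (ii),
$$[\iota_0,D_{\bar1},\iota_1]+[\iota_0,\iota_{\bar1},\beta](1\otimes1\otimes\varepsilon_1)\equiv(0,\bar1,1)-\{\nabla_1-(1,\bar1,\beta)\}\varepsilon_0 .$$
Adding the mirror image gives $L_{\bar101}+R_{\bar101}(\bar1,1,\beta)\varepsilon_0$. So $L_{\bar101}$ is good.

**(viii) The two remaining maps.** These are sums of maps already known to be good.

Add the two relations (6.1) for $(a,c)=(1,2)$. By (4.3), $(1,2,\dot1)=-z_{12}(1\otimes\varepsilon_2)$ and $(\dot2,1,2)=-z_{21}(\varepsilon_1\otimes1)$. With (6.2) we get
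$$\sum_{j\le0}L_{j12}(1,2,\dot j)\equiv\sum_{j\ge3}R_{12j}(1,\dot j,2),$$
in the versions $\nabla_2$ and $\nabla_1$ respectively. Hence $L_{012}(1,2,\dot0)$ is good.

Finally consider the following map on $B_{\bar1}B_1N$, which lands in $JN$:
$$(\bar1,h^-1)+(h^-\bar1,1)+(h^+1,\bar1)+(1,h^+\bar1).$$
Collect its terms according to the colour $j$ of the dot.

- For $|j|\ge2$ they give $L-R$ for the colours $\{\bar1,1,j\}$, since the two $\nabla$ terms cancel. These maps are good.
- For $j=\pm1$ they give $\nabla_jg_j$, by (4.1).
- For $j=0$ they give $R_{\bar101}(\bar1,1,\dot0)-L_{\bar101}(\dot0,\bar1,1)+\nabla(\alpha_0^R-\alpha_0^L)$.

Here $\alpha_0^L,\alpha_0^R$ refer to the two ends of $B_{\bar1}B_1$, and $\alpha_0^R-\alpha_0^L=-g_{\bar1}-g_1$ by (4.1). So the $\nabla$ terms cancel modulo $T_{\bar11}$, and $R_{\bar101}(\bar1,1,\dot0)$ is good. $\square$

## 7. The category and its fusion ring

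We use one classical fact [15]. Record a standard tableau by the word of the contents of its boxes, the last box first. Any two standard tableaux of the same shape are joined by *elementary dual equivalences*. These are the moves
$$(a,b,c)\leftrightarrow(b,a,c),\qquad(c,b,a)\leftrightarrow(c,a,b)\qquad(a<c<b)$$
on three consecutive letters. Three consecutive contents are always distinct. So at a given position these moves match the tableaux having a peak with those having a valley.

**Proposition 7.1.** *Over every field, $\mathcal C$ is a semisimple spherical tensor category. The functor $F\mapsto F(\emptyset)$ is an equivalence of $\mathcal C$ with $\mathcal M$. The simple objects $F_\lambda$, defined by $F_\lambda(\emptyset)=\lambda$, satisfy*
$$\operatorname{End}F_\lambda=\Bbbk,\qquad F_\lambda^*\cong F_{\lambda^t},\qquad\dim F_\lambda=(-1)^{|\lambda|}.$$
*Their classes form a commutative ring obeying the limiting fusion rules (2.2).*

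*Proof:* We show by induction that $A^d$ is a direct sum of objects $F_\lambda$, $|\lambda|\le d$, with one isomorphism class for each $\lambda$. By Lemma 5.2 such objects are simple with endomorphism ring $\Bbbk$. This will give semisimplicity and the equivalence. We start with $F_\emptyset=\mathbf 1$.

*Lower terms.* Let $|\lambda|=d-1$ and consider $AF_\lambda$. Its value at $\emptyset$ has the basis $e^j_{\nu\lambda}$.

Let $\nu=s_j\lambda$ be obtained by removing a box. By induction $F_\lambda$ is a summand of $AF_\nu$, with inclusion $\gamma$ and projection $\pi$. By the self-duality of $A$ there are nonzero maps $F_\nu\to AF_\lambda\to F_\nu$. Their composite is nonzero, since $\nu$ occurs once in $A(\lambda)$. So $F_\nu$ splits off.

Now consider the flat maps $F_\lambda\to AF_\lambda$ given by
$$\eta,\qquad A(\pi)\,\Delta\,\gamma,\qquad A(\pi)\,v\,\gamma .$$
Their values at $\emptyset$ are, respectively,
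$$\sum_ie^i_{\lambda\lambda},\qquad-e^j_{\lambda\lambda},\qquad-\sum_{i<j}e^i_{\lambda\lambda}+(\text{a multiple of }e^j_{\lambda\lambda}).$$
As $j$ runs over the removable boxes these span $A(\lambda)_\lambda$, because addable and removable boxes alternate. By duality $\operatorname{Hom}(AF_\lambda,F_\lambda)$ also has the full dimension. Hence all of $A(\lambda)_\lambda$ is accounted for by summands $F_\lambda$.

It follows that $A^d$ is the direct sum of objects $F_\lambda$ with $|\lambda|<d$ and of an object $Z$. The space $Z(\emptyset)$ has as basis the standard tableaux with $d$ boxes.

*Top terms.* At each pair of adjacent positions, the images of $S^+$ and $S^-$ in $Z$ are flat subobjects. They are complementary at $\emptyset$, and hence complementary by Lemma 5.2. So the projectors onto the tableaux with a given descent set come from $\operatorname{End}Z$.

At three consecutive positions take the image of $I$ in $Z$, which is flat by Proposition 6.1. Neither $J$ nor the image of a map $\nabla$ involves a path that adds three boxes. So the value of this image at $\emptyset$ is spanned by the sums $t+t'$, where $t$ has a peak and $t'$ is its partner. It is complementary to the subobject spanned by the tableaux without a peak there. The associated projector sends $t$ to $t+t'$. Thus the maps $t\mapsto t'$ come from $\operatorname{End}Z$, and likewise $t'\mapsto t$.

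For $|\lambda|=d$ consider the projector onto the tableaux with descent set contained in $\{\lambda_1,\lambda_1+\lambda_2,\dots\}$. Its rank on the shape $\kappa$ is the Kostka number $K_{\kappa\lambda}$. This is $1$ for $\kappa=\lambda$, and it is $0$ unless $\kappa$ dominates $\lambda$. By downward induction on the dominance order, $\operatorname{End}Z$ contains the projector onto a single tableau of shape $\lambda$. By dual equivalence it then contains all the matrix units of that shape. So $\operatorname{End}Z=\operatorname{End}Z(\emptyset)$, which completes the induction.

*Fusion rules.* Intersect the subfunctors $S^+$ over all adjacent positions of $A^r$, and take the image modulo the sum of the $\Delta A$ at all positions. The result is an object
$$E_r=\bigoplus_{i_1<\dots<i_r}B_{i_1}\cdots B_{i_r}$$
of $\mathcal C$ with matrix $e_r(U)$. Since $e_r(U)\emptyset=(1^r)+(1^{r-1})$, we have $E_r\cong F_{(1^r)}\oplus F_{(1^{r-1})}$. Evaluating $E_rF_\nu$ at $\emptyset$ gives (2.2).

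*Duals and commutativity.* The category is rigid because $A$ is self-dual. Duality is an anti-automorphism of the Grothendieck ring, and it transposes the matrices $[F]$. The mirror is an automorphism sending $F_\lambda$ to $F_{\lambda^t}$.

Their composite fixes each $[E_r]$, permutes the simple classes and preserves the filtration by $|\lambda|$. By (2.2), the associated graded ring is the ring of symmetric functions, generated by the $[E_r]$. So the composite fixes every simple class. Hence $F^*_\lambda\cong F_{\lambda^t}$, and the ring is commutative.

*Dimensions.* The left and right duals of a map between powers of $A$ are both obtained by reversing paths, with signs coming from the cups and caps. In a matrix element the two signs differ by the product of $\alpha_j(\nu)\alpha_j(\rho)$ over all the moves $e^j_{\nu\rho}$ of the two paths. A move contributes $-1$ exactly when it changes the partition. The two paths have the same ends, so the product is $1$, and $\mathcal C$ is pivotal.

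Closing a path from $\emptyset$ to $\lambda$ gives the sign $(-1)^{|\lambda|}$, which is therefore the dimension of $F_\lambda$. It is the same for $F_\lambda^*$, so $\mathcal C$ is spherical. $\square$

**Corollary 7.2.** *The category $\mathcal C$ has no braiding, and no tensor functor to finite dimensional vector spaces or superspaces.*

*Proof:* We have $\dim\operatorname{End}A^d\ge d!$, which excludes such a functor.

A braiding $\sigma$ would act by nonzero scalars on $F_{(2)},F_{(1,1)}\subset A^2$. On the top part of $A^3$ the maps $\sigma\otimes1$ and $1\otimes\sigma$ are then functions of the descent projectors, and so they commute. The braid relation forces them to be equal. The tableaux of shape $(2,1)$ now show that the two scalars coincide. Hence the braiding of $A^2$ with $A$ is a scalar on the top part. By naturality it intertwines the two descent projectors, which are different. $\square$

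*Remark.* The rank one symmetry survives inside $\mathcal C$. We have $A=\mathbf 1\oplus F_\square$, and $m$ restricts to a trivalent vertex on $F_\square$, an object of dimension $-1$. Over $\mathbb C$ the associativity of $m$ is the skein relation of the $osp(1|2)$ trivalent category [16]. The map $v$ supplies a second vertex, which accounts for the multiplicity two in (1.1).
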